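\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Kernels in claw-free perfect graphs by vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pass-Lanneau, Igarashi, and Meunier showed that a kernel of a clique-acyclic orientation of a claw-free perfect graph can be found in polynomial time. Their proof goes through the structure theory of these graphs and the Boros--Gurvich theorem. We give a short proof that starts from the definitions and uses neither. The algorithm deletes one vertex at a time until the remaining vertices form a kernel, and it runs in cubic time. The vertex to delete is found by adapting Irving's rotations for the stable roommates problem.
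\end{abstract}

\maketitle

\section{Introduction}

A \emph{kernel} of a digraph is a set $K$ of pairwise non-adjacent vertices such that every vertex outside $K$ has an out-neighbor in $K$. An \emph{orientation} of a graph gives each edge exactly one direction, while a \emph{super-orientation} may give an edge both. Either is called \emph{clique-acyclic} if each non-empty clique has a \emph{sink}, that is, a vertex receiving an arc from all the other vertices of the clique. A graph is \emph{perfect} if each of its induced subgraphs can be properly colored with as many colors as its largest clique has vertices.

Boros and Gurvich~\cite{BG} proved that clique-acyclic super-orientations of perfect graphs always have kernels. An efficient algorithm for the whole class is unlikely: according to a recent preprint of Cs\'aji~\cite{Csaji}, finding such a kernel is PPAD-hard, already for orientations. Several subclasses are tractable. In line-graphs of bipartite graphs, kernels are stable matchings~\cite{Maffray}, and the algorithm of Gale and Shapley~\cite{GS} applies. Other polynomial cases can be found in the works of Jartoux~\cite{Jartoux} and of Langlois and Meunier~\cite{LM}.

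This note is about the main theorem of Pass-Lanneau, Igarashi, and Meunier~\cite{PIM}, which we state with an explicit running time. A graph is \emph{claw-free} if no vertex has three pairwise non-adjacent neighbors.

\begin{theorem}\label{thm:claw}
Every clique-acyclic orientation of a claw-free perfect graph with $n$ vertices has a kernel, and one can be computed in time $O(n^3)$.
\end{theorem}

The only earlier proof of polynomiality that we know of is the one in~\cite{PIM}. It splits the graph along clique-cutsets and describes the pieces with the theorems of Chv\'atal and Sbihi~\cite{CS} and of Maffray and Reed~\cite{MR}. A piece with stability number at most $9$ is solved by exhaustive search, whose success is guaranteed by the Boros--Gurvich theorem. Any other piece is reduced to a stable marriage instance. The kernels of the pieces are then recombined.

The proof below needs none of these steps and invokes no outside result. It shows that, as long as there is an arc, one can find a vertex $u$ such that every kernel of $D-u$ is a kernel of $D$. The existence of a kernel is thus obtained along the way.

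The plan comes from Irving's algorithm for stable roommates~\cite{Irving,GI}, which is the case of line-graphs. Our two ways of finding $u$ correspond to its two phases, and Lemma~\ref{lem:delete} is a digraph form of the elimination of a rotation. The case $k=1$ of that lemma also appears in~\cite{PIM}, as a claim used to treat augmentations. The configuration excluded in Lemma~\ref{lem:cycle} plays the role of Tan's odd parties~\cite{Tan}. Our contribution is to find rotations when there are no agents and no preference lists, using only the neighborhoods of the digraph.

The same paper contains a companion result on \emph{chordal} graphs, those in which every induced cycle is a triangle.

\begin{theorem}[\cite{PIM}]\label{thm:chordal}
A kernel of a clique-acyclic super-orientation of a chordal graph can be computed in polynomial time.
\end{theorem}

For completeness, Section~\ref{sec:chordal} derives it in a few lines, again by deleting vertices. That argument is a specialization of the one in~\cite{PIM}, and we claim no novelty for it.

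\section{Neighborhoods and vertex deletion}\label{sec:tools}

In this section and the next, $D$ is a clique-acyclic orientation of a claw-free perfect graph $G$. We write $u\to v$ when $(u,v)$ is an arc. The neighbors, out-neighbors, and in-neighbors of $v$ form the sets $N(v)$, $N^+(v)$, and $N^-(v)$; square brackets, as in $N^+[v]$, mean that $v$ is added. Since $D$ has no directed triangle,
\begin{equation}\label{eq:trans}
\text{if $u\to v\to w$ and $u$ is adjacent to $w$, then $u\to w$.}
\end{equation}
Hence the arcs order each clique linearly, from its \emph{source} to its sink.

\subsection{Private and common out-neighbors}

An arc $u\to v$ splits $N^+(v)$ into two parts,
\[
P(u,v)=N^+(v)\setminus N^+(u)\qquad\text{and}\qquad C(u,v)=N^+(v)\cap N^+(u).
\]
By~\eqref{eq:trans}, the set $P(u,v)$ consists of the out-neighbors of $v$ that are not adjacent to $u$. It is therefore a clique, as $G$ is claw-free. If it is non-empty and $q$ is its sink, then no out-neighbor of $q$ lies in $P(u,v)$, and so
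\begin{equation}\label{eq:mono}
C(v,q)\subseteq C(u,v).
\end{equation}

We also need a standard fact.

\begin{lemma}\label{lem:two}
For every vertex $v$, the set $N(v)$ is the union of two cliques.
\end{lemma}

\begin{proof}
Otherwise the complement of $G[N(v)]$ is not bipartite, and it has an induced cycle of odd length $2k+1$. If $k=1$, this gives a claw in $G$. If $k\geq 2$, the vertices of the cycle induce in $G$ a graph with clique number $k$ and chromatic number $k+1$.
\end{proof}

\subsection{Removable vertices}

Call a vertex $u$ \emph{removable} if every kernel of $D-u$ is a kernel of $D$.

\begin{lemma}\label{lem:delete}
Let $k\geq 1$, let $w_0,\ldots,w_k$ be vertices with $w_0=w_k=u$, and let $s_1,\ldots,s_k$ be vertices other than $u$. If $w_i\to s_i$ and $P(w_i,s_i)\subseteq\{w_{i-1}\}$ for $i=1,\ldots,k$, then $u$ is removable. In particular, $u$ is removable if $P(u,v)=\varnothing$ for some arc $u\to v$.
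\end{lemma}

\begin{proof}
Let $K$ be a kernel of $D-u$, so that $w_0\notin K$. Suppose that $w_{i-1}\notin K$. Since $s_i\neq u$, the set $K$ meets $N^+[s_i]$, which is contained in $N^+(w_i)\cup\{w_{i-1}\}$. Thus $w_i$ has an out-neighbor in $K$, and consequently $w_i\notin K$. By induction, $w_k=u$ has an out-neighbor in $K$. The last assertion is the case $k=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:claw}}\label{sec:claw}

Say that $D$ is \emph{reduced} if it has at least one arc and $P(u,v)\neq\varnothing$ for every arc $u\to v$. In view of Lemma~\ref{lem:delete}, our task is to find a removable vertex in a reduced digraph. We assume that $D$ is reduced in Lemmas~\ref{lem:exist}--\ref{lem:cycle}, and we set
\[
T=\{w : \text{there is an arc $u\to w$ with $C(u,w)=\varnothing$}\}.
\]
In a stable matching instance, the elements of $T$ are the pairs in which one agent gets a first choice.

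\begin{lemma}\label{lem:exist}
The set $T$ is non-empty.
\end{lemma}

\begin{proof}
Choose an arc $v_0\to v_1$ for which $C=C(v_0,v_1)$ has minimum size. Let $v_2$ be the sink of $P(v_0,v_1)$ and $v_3$ the sink of $P(v_1,v_2)$. By~\eqref{eq:mono} and minimality, $C(v_1,v_2)=C(v_2,v_3)=C$. We show that $C$ is empty.

Suppose that $t\in C$, and pick $r\in P(v_0,t)$. Then $v_i\to t\to r$ for $i=0,1,2,3$, and the pairs $v_0v_2$, $v_1v_3$, $v_0r$ are non-adjacent. As $t$ is not the center of a claw, $r$ is adjacent to $v_2$, and also to $v_1$ or $v_3$. By~\eqref{eq:trans}, these edges are directed towards $r$. Hence $r$ belongs to $C(v_1,v_2)\cup C(v_2,v_3)=C\subseteq N^+(v_0)$, contrary to its choice.
\end{proof}

\begin{lemma}\label{lem:top}
For every $w\in T$, the set $N^+[w]$ is a clique, and $N^-[w]=N^+[y]$ for some $y\in T$.
\end{lemma}

\begin{proof}
Take an arc $u\to w$ with $C(u,w)=\varnothing$, and cover $N(w)$ with two cliques $A$ and $B$, where $u\in A$. The set $N^+(w)=P(u,w)$ is non-empty and contains no neighbor of $u$, so it is contained in $B$. An in-neighbor $p$ of $w$ in $B$ would then satisfy $P(p,w)=\varnothing$, so $N^-(w)\subseteq A$. Therefore both $N^+[w]$ and $N^-[w]$ are cliques.

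For $y\in T$, we can now define $\sigma(y)$ as the sink of $N^+(y)$. We have $C(y,\sigma(y))=\varnothing$, so $\sigma(y)\in T$. The clique $N^-[\sigma(y)]$ contains $N^+[y]$. Any further vertex $p$ of this clique would satisfy $p\to y$ and $P(p,y)=\varnothing$. Hence $N^-[\sigma(y)]=N^+[y]$. In particular $y$ is the source of $N^-[\sigma(y)]$, so the map $\sigma\colon T\to T$ is injective. It is thus surjective, and we take $y=\sigma^{-1}(w)$.
\end{proof}

\begin{lemma}\label{lem:step}
For every $w\in T$, there is an arc $x\to s$ with $x\in T$ and $P(x,s)=\{w\}$.
\end{lemma}

\begin{proof}
Since $D$ is reduced, it is enough to find distinct vertices $x\in T$ and $s$ such that
\[
s\neq w\qquad\text{and}\qquad N^+[s]\setminus\{w\}\subseteq N^+[x].
\]
By Lemma~\ref{lem:top}, there is a $y\in T$ such that $Q=N^-[w]=N^+[y]$ is a clique. It has source $y$ and sink $w$, and these are distinct because $w$ is the head of an arc. Let $z$ be the sink of $Q\setminus\{w\}$.

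Suppose first that $z\in T$. Take $x\in T$ with $N^-[z]=N^+[x]$. This set contains $N^+[y]\setminus\{w\}$ but not $w$. So $x\neq y$, and $s=y$ works.

Suppose now that $z\notin T$. Then $z\neq y$, so $y\to z$, and $C(y,z)=\{w\}$ by the choice of $z$. Let $q$ be the sink of $P(y,z)$. By~\eqref{eq:mono}, we have $C(z,q)\subseteq\{w\}$. But $q\notin N^+[y]=N^-[w]$, so $C(z,q)$ is empty and $q\in T$. Take $x\in T$ with $N^-[q]=N^+[x]$. This set contains $\{z\}\cup P(y,z)=N^+[z]\setminus\{w\}$. Moreover $x\neq z$, because $z\notin T$. So $s=z$ works.
\end{proof}

For each $w\in T$, choose any arc as in Lemma~\ref{lem:step} and denote it by $f(w)\to s(w)$. The map $f$ sends the non-empty finite set $T$ to itself, so it has a cycle: a non-empty set $X\subseteq T$ that $f$ permutes cyclically.

\begin{lemma}\label{lem:cycle}
The set $X\setminus s(X)$ is non-empty, and each of its vertices is removable.
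\end{lemma}

\begin{proof}
If $u\in X\setminus s(X)$, then Lemma~\ref{lem:delete} applies with $k=|X|$, $w_i=f^i(u)$, and $s_i=s(w_{i-1})$. This proves the second assertion.

Suppose for a contradiction that $X\subseteq s(X)$. Then $s$, like $f$, permutes $X$. For $v\in X$, let $Q_v$ be the clique $N^+[v]\cap X$. For every $w\in X$, the equality $P(f(w),s(w))=\{w\}$ gives
\[
Q_{s(w)}\subseteq\bigl(Q_{f(w)}\setminus\{f(w)\}\bigr)\cup\{w\},
\]
where the right-hand side has size $|Q_{f(w)}|$. The sums of $|Q_{s(w)}|$ and of $|Q_{f(w)}|$ over $X$ are equal, so all these inclusions are equalities. In terms of indicator vectors,
\begin{equation}\label{eq:swap}
\one_{Q_{s(w)}}-\one_{Q_{f(w)}}=\one_{\{w\}}-\one_{\{f(w)\}}\qquad\text{for all $w\in X$.}
\end{equation}

Let $\omega$ be the clique number of $G[X]$, and let $M=\{v\in X:|Q_v|=\omega\}$. This set is non-empty, since it contains the source of any maximum clique of $G[X]$. By~\eqref{eq:swap}, we have $f(w)\in M$ if and only if $s(w)\in M$. Sum~\eqref{eq:swap} over the set $W$ of all $w\in X$ for which this holds. Both $f(w)$ and $s(w)$ then run through $M$, so the result is $0=\one_W-\one_M$. Hence $f(M)=f(W)=M$, and $M=X$ because $f$ is cyclic on $X$.

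Finally, color $G[X]$ properly with $\omega$ colors. Every $Q_v$ contains each color exactly once, so~\eqref{eq:swap} shows that $w$ and $f(w)$ have the same color for all $w\in X$. Thus $X$ is monochromatic. This is impossible, since $X$ contains the adjacent vertices $f(w)$ and $s(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:claw}]
Repeat the following as long as the current digraph has an arc.
\begin{enumerate}[label=(\alph*)]
\item If some arc $u\to v$ has $P(u,v)=\varnothing$, delete $u$.
\item Otherwise, compute $T$, $f$, $s$, and a cycle $X$ of $f$, and delete one vertex of $X\setminus s(X)$.
\end{enumerate}
The hypotheses on $D$ pass to induced subdigraphs. By Lemmas~\ref{lem:delete} and~\ref{lem:cycle}, each round can therefore be carried out, and it deletes a removable vertex. After at most $n$ rounds no arc is left. The remaining vertices form a kernel of the last digraph, hence of all the previous ones, including $D$.

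For the running time, compute the sets $P(u,v)$ and $C(u,v)$ once, in time $O(n^3)$, and store them as indicator vectors together with their sizes. Deleting a vertex only removes it from the sets of the surviving arcs, which takes time $O(n^2)$. When a set $P(u,v)$ is first seen to be a singleton, record its element; this costs $O(n)$, at most once per arc. With these data, the test in (a), the set $T$, and the maps $f$ and $s$ each take one pass over the arcs, and $X$ is found by iterating $f$. The total time is $O(n^3)$.
\end{proof}

\begin{remark}
The covers by two cliques and the coloring of $G[X]$ are the only places where perfection is used, and the algorithm computes neither. The proof depends on~\eqref{eq:trans}, which can fail for super-orientations. It does not address the question, raised in~\cite{PIM}, of super-orientations of claw-free perfect graphs.
\end{remark}

\section{Chordal graphs}\label{sec:chordal}

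We use Dirac's theorem~\cite{Dirac}: every non-empty chordal graph has a vertex whose neighbors form a clique. What follows is the clique-cutset argument of~\cite{PIM}, in the case where the piece is the closed neighborhood of such a vertex.

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
Let $D$ be the given digraph. If it has no vertex, return the empty set. Otherwise, find a vertex $v$ such that $N(v)\cup\{v\}$ is a clique. By repeatedly extracting a sink, list this clique as $c_1,\ldots,c_r$ so that $c_i\to c_j$ whenever $i<j$. Let $v=c_p$, and compute recursively a kernel $K$ of $D-\{c_1,\ldots,c_p\}$.

If $K$ contains some $c_j$, then $j>p$, all the deleted vertices send an arc to $c_j$, and $K$ is a kernel of $D$. If not, then $K$ contains no neighbor of $v$, and $K\cup\{v\}$ is a kernel of $D$. Each step takes polynomial time and makes a single recursive call, on a smaller digraph.
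\end{proof}

\end{document}
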